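\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fk}{\mathfrak}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fks}{\mathfrak{s}}
\newcommand{\fku}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Kir}{Kir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}
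\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title{Fake degrees of unipotent radicals and pattern groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fake degree conjecture predicts that the character degrees of an algebra group are the square roots of the sizes of its coadjoint orbits. We disprove it for pattern groups, and indeed for unipotent radicals of parabolic subgroups of $\GL(n,\FF_q)$, over every finite field. It follows that for large $n$ no bijection between the coadjoint orbits and the irreducible characters of the unitriangular group $\UT_n(q)$ respects both degrees and supercharacters. The proof runs reductions resembling those of Marberg \cite{M} in reverse, and shows that the conjecture for unipotent radicals would imply the conjecture for all algebra groups defined over the prime field. We also prove that in characteristic $p$ the conjecture holds for $1+\fkn$ whenever $\fkn^{2p}=0$, and that the exponent $2p$ is best possible.
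\end{abstract}

\section{Introduction}

Fix a power $q$ of a prime $p$. Each finite-dimensional nilpotent associative $\FF_q$-algebra $\fkn$ determines a $p$-group $G=1+\fkn$, called an \emph{algebra group}. The irreducible characters of $G$ are as numerous as the coadjoint orbits of $G$ in the dual space $\fkn^*$. Their degrees are powers of $q$ \cite{I95}, while the orbit sizes are even powers of $q$ \cite{DI}. Kirillov's orbit method \cite{K} suggests that
\begin{equation}\label{fd}\tag{FD}
\#\{\chi\in\Irr(G):\chi(1)=q^e\}=\#\{\text{coadjoint orbits of size }q^{2e}\}\qquad\text{for all }e\geq0.
\end{equation}
This statement is Isaacs's \emph{fake degree conjecture}. It is much weaker than Kirillov's character formula, which already fails for some abelian algebra groups.

By work of Kazhdan \cite{Kaz} and Sangroniz \cite{S}, \eqref{fd} holds when $\fkn^p=0$, and for the unitriangular group $\UT_n(q)$ when $n<2p$. For $\UT_n(q)$ with $n\leq12$ it follows from a computation of Evseev \cite{E}, as Marberg observed in \cite{M}. For general algebra groups the conjecture is false. Jaikin-Zapirain \cite{JZ} found a counterexample in characteristic two. Garc\'ia-Rodr\'iguez, Jaikin-Zapirain, and Jezernik \cite{GJJ} then found counterexamples in all characteristics, using group algebras of $p$-groups with nontrivial Bogomolov multiplier.

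These examples leave the question open for the groups to which the orbit method is most often applied. These are the \emph{pattern groups}, cut out of $\UT_n(q)$ by setting some entries to zero, and among them the unipotent radicals of parabolic subgroups of $\GL(n,\FF_q)$. For work on the characters and coadjoint orbits of such groups and their analogues in other types, see \cite{GMR,HY,I07,NW,PS}. The known counterexamples have the wrong number of linear characters. This never happens in a pattern group, whose commutator subgroup is $1+\fkn^2$. Our main result settles the question for both families.

\begin{theorem*}
For every prime power $q$, there is a parabolic subgroup of some $\GL(n,\FF_q)$ whose unipotent radical does not satisfy \eqref{fd}.
\end{theorem*}

The supercharacters of Diaconis and Isaacs \cite{DI} partition both the irreducible characters and the coadjoint orbits of an algebra group. Otto \cite{O} proved that corresponding parts have the same size. Marberg \cite[\S2.4]{M2} raised the possibility that, for $\UT_n(q)$ in small characteristic, they fail to match degree by degree. We show that this happens in every characteristic.

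\begin{theorem*}
For every $q$ and all sufficiently large $n$, there are a supercharacter of $\UT_n(q)$ and an integer $e$ such that the supercharacter has different numbers of irreducible constituents of degree $q^e$ and coadjoint orbits of size $q^{2e}$.
\end{theorem*}

We do not know whether these discrepancies survive summation over all supercharacters, so \eqref{fd} for $\UT_n(q)$ itself is not decided here. In the positive direction, we double the range in which \eqref{fd} was known for general algebra groups, and show that the new range is exact.

\begin{theorem*}
If $\fkn^{2p}=0$ then $1+\fkn$ satisfies \eqref{fd}. For every $q$ there is an algebra with $\fkn^{2p+1}=0$ for which \eqref{fd} fails.
\end{theorem*}

Our reduction steps resemble those of \cite{M}. Building on a theorem of Andr\'e and Nicol\'as \cite{AN}, Marberg passes repeatedly to subalgebras defined as kernels of the form $(X,Y)\mapsto\lambda(XY)$. Each such step transports irreducible characters and coadjoint orbits together, and changes true and fake degrees by the same factor. Read backwards, a step with this property is a way to plant a counterexample inside a larger and more familiar group.

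The difficulty is that the remaining characters of the larger group might cancel the discrepancy. Pak and Soffer \cite{PS} meet the same obstacle when they embed pattern groups with non-polynomial class numbers, of the kind found by Halasi and P\'alfy \cite{HP}, in $\UT_n(q)$. We remove it by adjoining large blocks of $N$ interchangeable indices. Such a block makes the codimension of a kernel visible in the degree of a character. A congruence modulo a primitive prime divisor of $q^N-1$ then discards all the unwanted characters which the block creates. Section \ref{3} iterates this device to show that \eqref{fd} for unipotent radicals implies \eqref{fd} for every algebra group defined over $\FF_p$. Section \ref{4} proves the three theorems.

\section{Preliminaries}

This section sets up a notation in which characters and coadjoint orbits can be treated at the same time.

\subsection{Conventions and notation}

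Let $G=1+\fkn$ be an algebra group and choose a nontrivial character $\theta$ of the additive group of $\FF_q$. The functions $\theta_\lambda(1+X)=\theta(\lambda(X))$, for $\lambda\in\fkn^*$, form an orthonormal basis of the complex functions on $G$. The \emph{Kirillov function} of a coadjoint orbit $\Omega$ is $|\Omega|^{-1/2}\sum_{\lambda\in\Omega}\theta_\lambda$. The set $\Kir(G)$ of these functions is an orthonormal basis of the class functions on $G$ \cite{DI}.

The symbol $\cX$ stands for either $\Irr$ or $\Kir$, and every statement involving $\cX$ is asserted in both cases. For $\psi\in\cX(G)$ we write $\psi(1)=q^{\eps(\psi)}$. Thus \eqref{fd} says that $\eps$ has the same distribution on $\Irr(G)$ and $\Kir(G)$.

\subsection{Supercharacters}

Left and right multiplication on $\fkn$ induce an action of $G\times G$ on $\fkn^*$, whose orbits are called \emph{two-sided}. For such an orbit $O$, the sum $\sigma_O=\sum_{\lambda\in O}\theta_\lambda$ is a character, namely a multiple of the corresponding supercharacter \cite{DI}. The functions $\sigma_O$ are orthogonal and add up to the regular character. Hence each $\psi\in\cX(G)$ occurs in exactly one of them, and we denote the corresponding orbit by $O(\psi)$.

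\begin{observation}\label{res}
Let $\fk h\subset\fkn$ be a subalgebra and $H=1+\fk h$. If $\phi\in\cX(H)$ occurs in the restriction of $\psi\in\cX(G)$, then every element of $O(\phi)$ extends to an element of $O(\psi)$.
\end{observation}

\begin{proof}
Elements of $\cX(G)$ restrict to nonnegative combinations of elements of $\cX(H)$, so $\phi$ occurs in the restriction of $\sigma_{O(\psi)}$. That restriction is a combination of functions $\sigma_{O'}$ in which each $O'$ consists of restrictions of elements of $O(\psi)$.
\end{proof}

Inflation from a quotient algebra preserves $\cX$ and $\eps$, and pulls back two-sided orbits \cite[Observation 4.1]{M}.

\subsection{Reduction along square-zero ideals}

Let $\fkm\subset\fkn$ be an ideal with $\fkm^2=0$. We say that $\psi\in\cX(G)$ \emph{lies over} $\mu\in\fkm^*$ if $\theta_\mu$ occurs in its restriction to $1+\fkm$, and we write $\cX(G\mid\mu)$ for the set of such $\psi$. The functionals lying under a given $\psi$ form one $G$-orbit. The stabilizer of $\mu$ is $S=1+\fks$, where $\fks$ is the subalgebra
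\[
\fks=\{X\in\fkn:\mu(XY)=\mu(YX)\text{ for all }Y\in\fkm\}.
\]
We use the following standard form of the reduction step.

\begin{lemma}\label{cliff}
There is a bijection $\cX(S\mid\mu)\to\cX(G\mid\mu)$, compatible with algebra automorphisms, with the following properties.
\begin{enumerate}
\item[(1)] If $\phi\mapsto\psi$ then $\eps(\psi)=\eps(\phi)+\dim\fkn/\fks$.
\item[(2)] If $\phi\mapsto\psi$ then $O(\phi)$ contains an extension $\nu$ of $\mu$. For any such $\nu$, all extensions of $\nu$ to $\fkn$ lie in $O(\psi)$.
\item[(3)] If $\fkn=\fk h\oplus\fkm$ for a subalgebra $\fk h$, then $\cX(S\mid\mu)$ is in degree-preserving bijection with $\cX(1+(\fk h\cap\fks))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For characters the bijection is the Clifford correspondence. Part (3) then follows from Gallagher's theorem, since $\theta_\mu$ extends to the semidirect product $S$; see \cite[6.11, 6.17]{Isaacs}.

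If $\lambda\in\fkn^*$ extends $\mu$, then conjugation by $1+Y\in1+\fkm$ adds to $\lambda$ the functional $X\mapsto\mu(YX-XY)$. These functionals make up the annihilator of $\fks$, so all extensions of $\lambda|_{\fks}$ are conjugate. Restriction therefore matches the $G$-orbits $\Omega$ over $\mu$ with the $S$-orbits $\Omega'$ over $\mu$, and $|\Omega|=|G:S|^2|\Omega'|$. In the situation of (3), $1+\fkm$ fixes each extension of $\mu$ to $\fks$, and these extensions correspond equivariantly to the elements of $(\fk h\cap\fks)^*$. This proves (1) and (3) for Kirillov functions.

In both cases, (2) follows by applying Observation \ref{res} to $1+\fkm\subset S$ and to $S\subset G$, because the extensions of $\nu$ are all conjugate.
\end{proof}

\subsection{Pattern groups and their cuts}

For a finite poset $P$, let $\fku_P$ be the span of the matrix units $e_{ij}$ with $i<j$ in $P$, and let $G_P=1+\fku_P$ be its pattern group. Write $M(D,E)$ for the span of the $e_{ij}$ with $i\in D$ and $j\in E$. The \emph{ordinal sum} $P'\oplus P''$ places all of $P'$ below all of $P''$. A \emph{weak order} is an ordinal sum of antichains, called its \emph{blocks}. The pattern groups of weak orders are the unipotent radicals of the standard parabolic subgroups of general linear groups.

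A \emph{cut} of $P$ is a pair $c=(D,E)$, where $D$ is a lower set, $E$ is an upper set, and $i<j$ for all $i\in D$ and $j\in E$. Then $M(D,E)$ is a square-zero ideal of $\fku_P$. For a functional $\lambda$ defined on it, put
\[
r_c(\lambda)=\rank\bigl(\lambda(e_{ij})\bigr)_{i\in D,\,j\in E}.
\]
This rank is constant on two-sided orbits, so we may define $r_c(\psi)=r_c(\lambda)$ for $\lambda\in O(\psi)$. By Observation \ref{res}, $r_c(\psi)=r_c(\mu)$ whenever $\psi$ lies over a functional $\mu$ on a square-zero ideal containing $M(D,E)$.

We call a list $\cC$ of cuts \emph{balanced} if $\eps$ and the ranks $r_c$, for $c\in\cC$, have the same joint distribution on $\Irr(G_P)$ and $\Kir(G_P)$. The empty list is balanced exactly when $G_P$ satisfies \eqref{fd}.

Suppose $P=P'\oplus P''$. We identify a linear map $\mu:\FF_q^{P'}\to\FF_q^{P''}$ with the functional $Y\mapsto\tr(\mu Y)$ on $M(P',P'')$. Its orbit is $G_{P''}\mu G_{P'}$, and its stabilizer in $G_{P'}\times G_{P''}$ is the algebra group of
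\[
\fk h(\mu)=\{(X',X'')\in\fku_{P'}\times\fku_{P''}:\mu X'=X''\mu\}.
\]

\begin{lemma}\label{isolate}
Let $\cC$ be a balanced list of cuts $(D,E)$ of $P=P'\oplus P''$ with $D\subset P'$ and $E\subset P''$, and fix a map $\mu_0$. Suppose $\fk h(\mu)\cong\fk h(\mu_0)$ whenever $r_c(\mu)=r_c(\mu_0)$ for all $c\in\cC$. Then $1+\fk h(\mu_0)$ satisfies \eqref{fd}.
\end{lemma}

\begin{proof}
Say the maps with these ranks form $w\geq1$ orbits. By Lemma \ref{cliff}, the elements of $\cX(G_P)$ with these ranks correspond to $w$ copies of $\cX(1+\fk h(\mu_0))$, with $\eps$ shifted by a constant. Neither $w$ nor the constant depends on $\cX$.
\end{proof}

\section{Iterative kernel constructions}\label{3}

For each integer $N>6$, Zsigmondy's theorem \cite{Z} provides a prime $\ell$ modulo which $q$ has order $N$. In particular $\ell>N$ and $\ell\neq p$. Let $T$ be a Sylow $\ell$-subgroup of $\GL(N,\FF_q)$. Every nonidentity element of $T$ acts irreducibly on $\FF_q^N$, since it has an eigenvalue of order divisible by $\ell$.

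An $\ell$-group acting on a set of $p$-power size has a fixed point. So if an automorphism $t$ of $\ell$-power order fixes $\psi\in\cX(G)$, then it fixes an element of $O(\psi)$. It also fixes a functional lying under $\psi$ on any $t$-stable square-zero ideal. We use both facts without further comment.

\subsection{From degrees to ranks}

Let $c=(D,E)$ be a cut of $P$. Form $P^+$ by adjoining an antichain $K$ of size $N$ which lies above $D$, lies below $E$, and is incomparable with the rest of $P$. The group $T$ acts on $\fku_{P^+}$ by conjugation in the coordinates $K$. For $\lambda\in\fku_P^*$, let $\lambda^+$ be its extension by zero on the new matrix units. The next bijection is modelled on the Glauberman correspondence \cite[Chapter 13]{Isaacs}.

\begin{lemma}\label{lift}
There is an injection $\psi\mapsto\psi^+$ from $\cX(G_P)$ to $\cX(G_{P^+})$ whose image is the fixed set of each nonidentity $t\in T$. It satisfies
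\[
\eps(\psi^+)=\eps(\psi)+N\,r_c(\psi),
\]
and $\lambda^+\in O(\psi^+)$ for some $\lambda\in O(\psi)$.
\end{lemma}

\begin{proof}
Put $\fk a=M(D,K)$, $\fk b=M(K,E)$, and $\fkm=M(D,E)$. Then $\fku_{P^+}=\fku_P\oplus\fk a\oplus\fk b$, and $\fkm\oplus\fk b$ is a square-zero ideal. The $t$-fixed functionals on this ideal are the extensions $\mu^+$ by zero of the $\mu\in\fkm^*$. Since $\fk a$ and $\fk b$ annihilate $\fkm$ on both sides, two such extensions are conjugate under $G_{P^+}$ if and only if the original functionals are conjugate under $G_P$.

Fix a representative $\mu$ of a $G_P$-orbit, with stabilizer $S=1+\fks$. A direct computation shows that $\mu^+$ has stabilizer $S^+=1+\fks^+$, where
\[
\fks^+=\fks\oplus\fk l\oplus\fk b\qquad\text{and}\qquad
\fk l=\{X\in\fk a:\mu(XY)=0\text{ for all }Y\in\fk b\}.
\]
The left kernel $\fk l$ has codimension $N\,r_c(\mu)$ in $\fk a$.

The space $\fk k=\fk b+\fk l\fk b$ is an ideal of $\fks^+$ on which $\mu^+$ vanishes. Hence the elements of $\cX(S^+\mid\mu^+)$ are inflated from $\fks^+/\fk k=(\fks/\fk l\fk b)\oplus\fk l$, in which $\fk l$ is a square-zero ideal. Likewise, the elements of $\cX(S\mid\mu)$ are inflated from $\fks/\fk l\fk b$. Inflation thus gives a bijection $\phi\mapsto\phi^+$ from $\cX(S\mid\mu)$ to the set of elements of $\cX(S^+\mid\mu^+)$ which lie over $0\in\fk l^*$. These are exactly the $t$-fixed elements, because $t$ acts trivially on $\fks$ and fixes no nonzero functional on $\fk l$.

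Let $\psi$ and $\psi^+$ correspond to $\phi$ and $\phi^+$ under Lemma \ref{cliff}. As $\mu$ and $\phi$ vary, we obtain a bijection from $\cX(G_P)$ onto the $t$-fixed elements of $\cX(G_{P^+})$, with the stated effect on $\eps$.

Finally, choose $\nu\in O(\phi)$ extending $\mu$, and extend it to $\lambda\in O(\psi)$. The restriction of $\lambda^+$ to $\fks^+$ extends $\mu^+$ and lies in $O(\phi^+)$. So $\lambda^+\in O(\psi^+)$ by Lemma \ref{cliff}(2).
\end{proof}

An \emph{extension} of a cut of $P$ is a cut of $P^+$ obtained by adding all of $K$ to one of its two sets, or to neither.

\begin{proposition}\label{probe}
Let $\cC$ be a list of cuts of $P$, and let $N>\max\{6,|G_P|\}$. If some list of extensions of the cuts in $\cC$ is balanced in $P^+$, then $\cC\cup\{c\}$ is balanced in $P$.
\end{proposition}

\begin{proof}
Fix integers $0\leq e<N$ and $r\geq0$, and prescribe a rank for each cut in $\cC$. Let $x$ be the number of $\psi\in\cX(G_P)$ with these ranks, with $\eps(\psi)=e$, and with $r_c(\psi)=r$.

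The group $T$ permutes the elements of $\cX(G_{P^+})$ which have $\eps=e+Nr$ and the prescribed ranks at the extended cuts. Since $\eps<N$ on $\cX(G_P)$, Lemma \ref{lift} shows that this action has exactly $x$ fixed points. By hypothesis, then, $x$ modulo $\ell$ does not depend on $\cX$. As $0\leq x\leq|G_P|<\ell$, neither does $x$.
\end{proof}

\subsection{Cuts of weak orders}

In this subsection $P$ is a weak order, and both sets of every cut are required to be unions of blocks. Call a cut $(D,E)$ \emph{thin} if at most one block lies outside $D\cup E$. If $c$ is thin then $P^+$ is again a weak order. For the other cuts we shall reach $P^+$ from a weak order by two further kernel reductions. Each is a block version of the last-column reduction used in \cite{I07,PS}.

Let $Q$ be any poset and let $K'$ be a set of $N$ maximal elements, all having the same set $D$ of elements below them. Let $K\subset D$ be an antichain of size $N$. Define $Q'$ by removing $K'$ and deleting all relations $i<j$ with $i\in K$ and $j\in D$. Let $s$ be the number of these deleted relations. Regard each $\beta\in\GL(N,\FF_q)$ as a functional on $\fkm=M(D,K')$ supported on $K\times K'$.

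\begin{lemma}\label{column}
Distinct $\beta$ lie in distinct $G_Q$-orbits. For each $\beta$ there is a natural bijection $\psi'\mapsto\psi$ from $\cX(G_{Q'})$ to $\cX(G_Q\mid\beta)$, with $\eps(\psi)=\eps(\psi')+s$. If $\lambda'\in O(\psi')$, then $\lambda'+\beta\in O(\psi)$, where both functionals are extended by zero.
\end{lemma}

\begin{proof}
We have $\fkm\fku_Q=0$. Also $\beta$ vanishes on $\fku_QM(K,K')$, because $K$ is an antichain. So every conjugate of $\beta$ agrees with $\beta$ on $M(K,K')$.

The stabilizer subalgebra of $\beta$ is the left kernel
\[
\fks=\{X\in\fku_Q:\beta(X\fkm)=0\}=\fku_{Q'}\oplus\fkm;
\]
in particular $Q'$ is a poset. The kernel of $\beta$ in $\fkm$ is an ideal of $\fks$. The quotient is the direct product of $\fku_{Q'}$ and a line with zero multiplication. Now apply Lemma \ref{cliff}.
\end{proof}

\begin{proposition}\label{weak}
Suppose \eqref{fd} holds for the pattern groups of all weak orders. Then every list of cuts of a weak order is balanced.
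\end{proposition}

\begin{proof}
When a block is inserted or enlarged, every cut extends to a cut, and every thin cut extends to a thin cut. Proposition \ref{probe} therefore shows, by induction on the length of the list, that all lists of thin cuts are balanced.

We now induct on the number of cuts which are not thin, for all weak orders at once. Consider a list $\cC\cup\{c\}$ in which $c$ is not thin. Write $P=P_1\oplus P_2\oplus P_3$ with $c=(P_1,P_3)$. Let $n=|P|$, take $N>\max\{6,2n,|G_P|\}$, and form the weak order
\[
\wt P=P_1\oplus K_1\oplus P_2\oplus K_2\oplus P_3\oplus K_3,
\]
where each $K_i$ is a block of size $N$. Extend the cuts in $\cC$ to $\wt P$, keeping thin cuts thin. Add three more thin cuts: $c_1$ divides $\wt P$ just above $K_1$, $c_2$ divides it just below $K_3$, and $c_3$ omits only the block $K_2$. The resulting list is balanced by induction. Put
\[
\cY=\{\chi\in\cX(G_{\wt P}):r_{c_1}(\chi)\geq N,\ \ r_{c_2}(\chi)\geq N,\ \ r_{c_3}(\chi)\leq n\}.
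\]
The group $T^3$ acts on $\cY$ through the three new blocks, preserving $\eps$ and all ranks.

Apply Lemma \ref{column} to $\wt P$ with $(K,K')=(K_2,K_3)$, and then to the resulting poset with $(K,K')=(K_1,K_2)$. What remains is the poset $P^+$ attached to $c$, with $K=K_1$. Together with Lemma \ref{lift}, this gives an injection
\[
\cX(G_P)\times\GL(N,\FF_q)^2\to\cX(G_{\wt P}),\qquad(\psi,\alpha,\beta)\mapsto\wt\psi,
\]
where $\alpha$ is supported on $K_1\times K_2$ and $\beta$ on $K_2\times K_3$. It satisfies
\begin{equation}\label{deg}
\eps(\wt\psi)=\eps(\psi)+N\bigl(r_c(\psi)+|P_2|+|P_3|\bigr),
\end{equation}
and $\lambda+\alpha+\beta\in O(\wt\psi)$ for some $\lambda\in O(\psi)$. Hence its image $\cY_0$ lies in $\cY$. Moreover, the rank of $\wt\psi$ at an extended cut exceeds the corresponding rank of $\psi$ by a constant depending only on the cut. By naturality, $\cY_0$ is stable under $T^3$.

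We claim that $T^3$ acts freely on $\cY\setminus\cY_0$. Let $\chi\in\cY$, and for $\kappa\in O(\chi)$ write $\kappa_{ij}$ for the block of $\kappa$ on $K_i\times K_j$. The condition at $c_3$ gives $\rank\kappa_{13}\leq n$. The rows and columns indexed by $P$ contribute at most $n$ to the ranks at $c_1$ and $c_2$, and $N>2n$. Therefore
\begin{equation}\label{blocks}
\kappa_{12}\neq0,\qquad\kappa_{23}\neq0,\qquad\rank\kappa_{13}<N,\qquad\text{for all }\kappa\in O(\chi).
\end{equation}

Suppose $t=(t_1,t_2,t_3)\neq1$ fixes $\chi$. Then $t$ fixes some $\kappa\in O(\chi)$, and $\kappa_{ij}$ intertwines $t_i$ with $t_j$. There is no nonzero intertwiner between the identity and a nonidentity element of $T$, so \eqref{blocks} forces every $t_i\neq1$. It follows that any $t$-fixed functional vanishes between $P$ and each $K_i$. By Schur's lemma it is zero or invertible on each $K_i\times K_j$.

Now $\chi$ lies over a $t$-fixed functional on the columns $K_3$. By \eqref{blocks} and Observation \ref{res}, this is an invertible $\beta$ supported on $K_2\times K_3$. So $\chi$ comes from a $t$-fixed element $\chi'$ under the first application of Lemma \ref{column}. In turn, $\chi'$ lies over a $t$-fixed functional $\alpha$ on the columns $K_2$, which is supported on $K_1\times K_2$. If $\lambda'\in O(\chi')$ extends $\alpha$ then $\lambda'+\beta\in O(\chi)$, so $\alpha$ is invertible by \eqref{blocks}. Thus $\chi'$ comes from a $t_1$-fixed element of $\cX(G_{P^+})$. Lemma \ref{lift} now gives $\chi\in\cY_0$, which proves the claim.

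Let $x$ count the $\psi\in\cX(G_P)$ with a prescribed value of $\eps$, less than $N$, and with prescribed ranks at $\cC\cup\{c\}$. By \eqref{deg} and the claim, the number of elements of $\cY$ with the corresponding value of $\eps$ and the corresponding ranks at the extended cuts is congruent to
\[
|\GL(N,\FF_q)|^2\,x\pmod{|T|^3}.
\]
This number does not depend on $\cX$. Since $T$ is a Sylow subgroup, $x$ modulo $|T|$ does not depend on $\cX$ either. Finally, $0\leq x\leq|G_P|<|T|$, so the list $\cC\cup\{c\}$ is balanced.
\end{proof}

\subsection{From unipotent radicals to pattern groups}

\begin{proposition}\label{posets}
If \eqref{fd} holds for the pattern groups of all weak orders, then it holds for all pattern groups.
\end{proposition}

\begin{proof}
Every poset is an intersection of linear orders, and linear orders are weak orders. So assume \eqref{fd} for all intersections of $d\geq1$ linear orders, and let $Q=L_1\cap\dots\cap L_{d+1}$. Put $L_i'=L_i$ for $i<d$ and $L_d'=L_{d+1}$. On two copies of the ground set, define
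\[
P'=L_1\cap\dots\cap L_d,\qquad P''=L_1'\cap\dots\cap L_d',\qquad P=P'\oplus P''.
\]
Let $\cC$ consist of the cuts $(D,E)$ in which, for some $i\leq d$, the set $D\subset P'$ is an initial segment of $L_i$ and $E\subset P''$ is a final segment of $L_i'$.

We first show that $\cC$ is balanced. For $d=1$ this is Proposition \ref{weak}, so let $d\geq2$. In any intersection of $d$ linear orders, the choice of a gap in each order determines a cut: $D$ consists of the elements preceding all the gaps, and $E$ of those following all of them. Insert $K$ in these gaps, in opposite ways in two of the orders. This exhibits $P^+$ as an intersection of $d$ linear orders, and the other cuts determined by gaps extend to cuts of the same kind. By Proposition \ref{probe} and induction on length, every list of such cuts is balanced.

Our poset $P$ is the intersection of the orders $L_i\oplus L_{i-1}'$, with indices modulo $d$. To obtain a cut in $\cC$, choose a gap in the lower half of the $i$th order, a gap in the upper half of the $(i+1)$th order, and the middle gap in all the others. Hence $\cC$ is balanced.

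Write $B(L)$ for the group of invertible matrices which are upper triangular for $L$. Suppose $\mu$ has the same ranks on $\cC$ as the identity matrix. By the Bruhat decomposition, $\mu\in B(L_i')B(L_i)$ for all $i\leq d$. The case $i=d$ gives $\mu=ub$, where $b\in B(L_d)$ and $u\in G_{L_{d+1}}$ is lower unitriangular for $L_d$. The other cases say that $\mu$ lies in the algebra $R$ of matrices which are upper triangular for all of $L_1,\dots,L_{d-1}$.

The factors $u$ and $b$ are computed by Gaussian elimination in the order $L_d$. This process stays inside $R$, since it uses $e_{jk}$ only when the current matrix has a nonzero entry in position $(j,k)$. Hence $u\in G_{P''}$, and $b$ is a diagonal matrix times an element of $G_{P'}$. So $\mu$ lies in the orbit of an invertible diagonal matrix, and $\fk h(\mu)\cong\fku_{P'}\cap\fku_{P''}=\fku_Q$. Lemma \ref{isolate} gives \eqref{fd} for $G_Q$.
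\end{proof}

\subsection{From pattern groups to algebra groups}

The last step encodes a multiplication table by rank conditions, in the manner of von Staudt's constructions in projective geometry.

\begin{theorem}\label{transfer}
Fix $q$, and suppose \eqref{fd} holds for the unipotent radicals of all parabolic subgroups of the groups $\GL(n,\FF_q)$. Then it holds for $1+J\otimes\FF_q$ for every finite-dimensional nilpotent $\FF_p$-algebra $J$.
\end{theorem}

\begin{proof}
By Proposition \ref{posets}, \eqref{fd} holds for all pattern groups. Any cut of a poset $P$ extends to $P^+$: take the lower and upper sets which it generates. By Proposition \ref{probe}, every list of cuts of every poset is therefore balanced.

Let $A_0=\FF_p\oplus J$ be the algebra obtained by adjoining an identity. Put $A=A_0\otimes\FF_q$, $\fk j=J\otimes\FF_q$, and $d=\dim A$. Let $\fk p$ be the algebra of linear maps of $A$ preserving the flag $A=\fk j^0\supset\fk j\supset\fk j^2\supset\cdots$. In a suitable basis, the maps sending each $\fk j^i$ into $\fk j^{i+1}$ form the algebra $\fku_Q$ of a weak order $Q$.

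Choose a matrix $(a_{vu})$ over $A_0$ whose first row and first column consist of ones, and whose remaining part contains the following:
\begin{enumerate}
\item[(a)] for each $a\in A_0$, a row with all entries equal to $a$;
\item[(b)] a row in which every element of $J$ appears;
\item[(c)] for all $a,b,c\in A_0$, a submatrix $\left(\begin{smallmatrix}1&0&b\\0&1&c\\a&1&ab+c\end{smallmatrix}\right)$.
\end{enumerate}
Let $P'$ and $P''$ be disjoint unions of copies of $Q$, indexed by the columns $u$ and the rows $v$ respectively. Let $\mu_0$ be the block matrix whose $(v,u)$ block is left multiplication by $a_{vu}$ on $A$. In an element of $\fk h(\mu_0)$ all the components are equal, and they commute with left multiplications. Thus $\fk h(\mu_0)\cong\fk j^{\mathrm{op}}$.

Suppose $\mu=(\mu_{vu})$ has the same rank as $\mu_0$ at every cut $(D,E)$ with $D\subset P'$ and $E\subset P''$. These ranks include those of all block submatrices, and those of the maps $\fk j^i\to A/\fk j^{k}$ induced by single blocks. So each $\mu_{vu}$ lies in $\fk p$. It is invertible if $a_{vu}=1$, lies in $\fku_Q$ if $a_{vu}\in J$, and vanishes if $a_{vu}=0$.

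Changing basis by an element of $\fk p^\times$ in each copy of $A$ affects neither the ranks just listed nor the isomorphism type of $\fk h(\mu)$. We may thus assume that the blocks in the first row and column are identities. Two equal entries $a_{vu}$ in a common row or column, together with the first row or column, give a $2\times2$ block submatrix of rank $d$. This forces the two corresponding blocks of $\mu$ to be equal. By (a), it follows that $\mu_{vu}=\rho(a_{vu})$ for a function $\rho:A_0\to\fk p$ with $\rho(0)=0$ and $\rho(1)=1$.

The submatrices in (c) have rank $2d$, so $\rho(ab+c)=\rho(a)\rho(b)+\rho(c)$. Hence $\rho$ extends to an $\FF_q$-algebra homomorphism $A\to\fk p$. By (b), the space $\rho(\fk j)A\subset\fk j$ has dimension $d-1$, so it equals $\fk j$. Nakayama's lemma now shows that $g:a\mapsto\rho(a)1$ is a bijection of $A$. Since $\rho(\fk j)\subset\fku_Q$, we have $g\in\fk p^\times$, and $g$ conjugates left multiplication by $a$ to $\rho(a)$.

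Thus $\fk h(\mu)\cong\fk h(\mu_0)$, and Lemma \ref{isolate} gives \eqref{fd} for $1+\fk j^{\mathrm{op}}$. Replacing $J$ by its opposite completes the proof.
\end{proof}

\section{True and fake degrees}\label{4}

To apply Theorem \ref{transfer} we need a counterexample defined over $\FF_p$. Those of \cite{GJJ} would serve, but we construct one whose nilpotency index is as small as possible.

\subsection{The threshold $2p$}

Write $[X,Y]=XY-YX$ in an algebra and $(g,h)=ghg^{-1}h^{-1}$ in a group. For $m\geq1$ we have
\begin{equation}\label{frob}
\begin{aligned}
\#\Bigl\{(g_i,h_i)_{i\leq m}\in G^{2m}:\prod_i g_ih_ig_i^{-1}h_i^{-1}=1\Bigr\}&=|G|^{2m-1}\sum_{\psi\in\Irr(G)}\psi(1)^{2-2m},\\
\#\Bigl\{(X_i,Y_i)_{i\leq m}\in\fkn^{2m}:\sum_i[X_i,Y_i]=0\Bigr\}&=|G|^{2m-1}\sum_{\psi\in\Kir(G)}\psi(1)^{2-2m}.
\end{aligned}
\end{equation}
The first formula is due to Frobenius. The second follows by Fourier inversion, since $\sum_{X,Y}\theta(\lambda([X,Y]))=|G|^2/|\Omega|$ for $\lambda$ in the coadjoint orbit $\Omega$. So \eqref{fd} holds if and only if the two counts agree for all $m$.

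The next proof is the usual degree-by-degree construction of a symplectic expansion of a free group (see \cite{Mas}), with attention to denominators.

\begin{theorem}\label{positive}
If $\fkn^{2p}=0$ then $1+\fkn$ satisfies \eqref{fd}.
\end{theorem}

\begin{proof}
Let $F$ be the free unital $\ZZ_{(p)}$-algebra on $x_1,y_1,\dots,x_m,y_m$, modulo the words of length at least $2p$. Put $r=\sum_i[x_i,y_i]$. Since $r^p=0$, the element $\exp(r)$ lies in $F$. We construct $x_i',y_i'\in F$, equal to $x_i,y_i$ up to terms of degree at least two, such that
\begin{equation}\label{formal}
\prod_i(1+x_i',1+y_i')=\exp(r).
\end{equation}
The choice $x_i'=x_i$, $y_i'=y_i$ works in degrees at most two.

Suppose that, up to terms of degree greater than $d$, the left side equals $\exp(r)+w$, where $w$ is homogeneous of degree $d$ and $3\leq d<2p$. In $F\otimes\QQ$, the logarithm of the left side is a sum of ring commutators by the Baker--Campbell--Hausdorff formula. Its component of degree $d$ is $w$. As $F/[F,F]$ is free on the cyclic words, we get $w\in[F,F]$.

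Using $[ab,c]=[a,bc]+[b,ca]$, write $w=\sum_i([u_i,y_i]+[x_i,v_i])$ with $u_i,v_i$ of degree $d-1$. Subtracting $u_i$ from $x_i'$ and $v_i$ from $y_i'$ removes the error in degree $d$. This proves \eqref{formal} by induction.

The substitution $(x_i,y_i)\mapsto(x_i',y_i')$ defines a bijection of $\fkn^{2m}$, and $\exp(r)-1$ is $r$ times a unit. So the two counts in \eqref{frob} agree.
\end{proof}

In particular, a unipotent radical with at most $2p$ blocks satisfies \eqref{fd}. The following example is suggested by the $p$-torsion which Schedler \cite{Sch} found in degree $2p$ of the zeroth Hochschild homology of preprojective algebras. The proof does not rely on that work.

\begin{theorem}\label{example}
There is a nilpotent $\FF_p$-algebra $J$ with $J^{2p+1}=0$ such that, for every power $q$ of $p$, the group $1+J\otimes\FF_q$ has fewer linear characters than one-point coadjoint orbits.
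\end{theorem}

\begin{proof}
Put $u_1=x$, $u_2=y$, and $u_3=-x-y$ in $\FF_p[x,y]$. Take a tree with central vertex $0$ and three legs of $p-1$ edges each, and let $v_j$ be the end of the $j$th leg. To each edge of the $j$th leg, with inner vertex $v$ and outer vertex $v'$, attach the matrices
\[
a=e_{vv'}\qquad\text{and}\qquad b=u_je_{v'v}.
\]
Then $ab=u_je_{vv}$ and $ba=u_je_{v'v'}$. The $\FF_p$-algebra without identity generated by all these matrices is graded, with the generators in degree one. Let $J$ be its quotient by the ideal generated by the three elements $z_j=u_je_{v_jv_j}$ and all elements of degree greater than $2p$. Put $\fkn=J\otimes\FF_q$ and $G=1+\fkn$.

Let $\tau(Z)$ be the coefficient of $x^{p-1}y$ in $\tr Z$. This functional kills commutators and is supported in degree $2p$. If $Z$ is a product of generators, possibly empty, then $\tr(z_jZ)$ is zero unless $Z$ describes a closed walk at $v_j$. If the walk uses only edges of the $j$th leg, then the trace is a power of $u_j$. Otherwise it has degree greater than $p$ in $x,y$. Since $u_j^p$ is a combination of $x^p$ and $y^p$, we have $\tau(z_jZ)=0$ in every case. Hence $\tau$ defines a functional on $\fkn/[\fkn,\fkn]$.

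Next, $1+XY$ and $1+YX$ agree modulo the commutator subgroup $G'$ for all $X,Y\in\fkn$. Indeed, with $W=Y(1-Y)^{-1}$, the elements
\[
(1+XY)(1+W)=1+(1+X)W\qquad\text{and}\qquad(1+W)(1+YX)=1+W(1+X)
\]
are conjugate. Let $\Exp(t)=\sum_{i<p}t^i/i!$. It follows that $\Exp(ab)\equiv\Exp(ba)$ modulo $G'$ for each edge. Moving outward along the $j$th leg gives $\Exp(u_je_{00})\equiv\Exp(z_j)=1$.

Over $\ZZ_{(p)}$, up to terms of degree greater than $p$,
\[
\Exp(x)\Exp(y)\Exp(-x-y)=1+\gamma,\qquad\text{where }\gamma=-\frac{x^p+y^p+(-x-y)^p}{p!}.
\]
Hence $1+\gamma e_{00}\in G'$. On the other hand $\tau(\gamma e_{00})=\pm1/(p-1)!\neq0$, so $\gamma e_{00}\notin[\fkn,\fkn]$.

For each $d$, the image of $G'\cap(1+\fkn^d)$ in $\fkn^d/\fkn^{d+1}$ contains the degree $d$ part of $[\fkn,\fkn]$. This is because $(1+X,1+Y)=1+[X,Y]$ up to higher terms when $X$ and $Y$ are homogeneous. We have just shown that the containment is strict for $d=2p$. Thus $|G/G'|<|\fkn/[\fkn,\fkn]|$, and the right side is the number of one-point orbits.
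\end{proof}

\subsection{Unipotent radicals and unitriangular groups}

Theorems \ref{transfer} and \ref{example} together give our main result.

\begin{theorem}\label{main}
For every prime power $q$ there is a weak order $Q$ such that the unipotent radical $G_Q$ does not satisfy \eqref{fd}.
\end{theorem}

\begin{remark}
The same $Q$ then fails over infinitely many fields. The two counts in \eqref{frob} differ for some $m$. For a prime $f$, each count over $\FF_{q^f}$ is congruent modulo $f$ to its value over $\FF_q$. So \eqref{fd} fails over $\FF_{q^f}$ for all large primes $f$. Our argument gives no useful bound on the size of $Q$.
\end{remark}

\begin{corollary}
For every $q$ and all sufficiently large $n$, there are a two-sided orbit $O$ of $\UT_n(q)$ and an integer $e$ such that the number of $\psi\in\cX(\UT_n(q))$ with $O(\psi)=O$ and $\psi(1)=q^e$ is different for $\cX=\Irr$ and $\cX=\Kir$.
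\end{corollary}

\begin{proof}
Take $Q$ from Theorem \ref{main} and let $m=|Q|$. Write $Q=L\cap L'$, where the linear orders $L$ and $L'$ are opposite within each block. Then $G=G_{L\oplus L'}\cong\UT_{2m}(q)$. Let $\fkm=M(L,L')$, and let $\mu\in\fkm^*$ be the identity map, so that $\fk h(\mu)\cong\fku_Q$. By Lemma \ref{cliff}, the degrees in $\Irr(G\mid\mu)$ and $\Kir(G\mid\mu)$ have different distributions.

The left and right actions on $\fkm$ factor through different diagonal blocks of $G$, so the two-sided orbit of $\mu$ equals its orbit under conjugation. Since $\mu$ is invertible, multiplication by $1+\fkm$ on the two sides changes an extension of $\mu$ arbitrarily on $\fku_L$ and $\fku_{L'}$. Thus the extensions of the conjugates of $\mu$ form a single two-sided orbit $O$. By Observation \ref{res}, $\cX(G\mid\mu)=\{\psi:O(\psi)=O\}$.

This proves the case $n=2m$. For larger $n$, inflate along the projection of $\UT_n(q)$ onto its upper left corner $\UT_{2m}(q)$.
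\end{proof}

\end{document}
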